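\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\OO}{\mathcal{O}}

\title{Stability for rainbow odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aharoni, Briggs, Holzman and Jiang showed that $2\lceil n/2\rceil-1$ odd cycles in $K_n$ have a rainbow odd cycle, and that $n-1$ odd cycles without one form a pruned cactus. We extend this to families of every size: if $n-1-\delta$ odd cycles in $K_n$ have no rainbow odd cycle, then deleting $O(\delta)$ vertices, together with the cycles through them, leaves vertex-disjoint pruned cacti. The linear dependence on $\delta$ is optimal. We also prove that, for large $n$, the least number of edge-disjoint odd cycles in $K_n$ that forces a rainbow odd cycle is exactly $n+3-\lceil 2\sqrt{n+1}\rceil$.
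\end{abstract}

\section{Introduction}

Consider a family of sets, with repetitions allowed, and regard each member as a color. A set is \emph{rainbow} if its elements can be assigned distinct members that contain them. Several theorems state that if enough sets have a certain property, then so does some rainbow set. Examples are B\'ar\'any's theorem on convex hulls~\cite{B} and the theorems of Drisko~\cite{D} and of Aharoni and Berger~\cite{AB} on matchings. This paper concerns odd cycles, viewed as sets of edges.

Call a cycle $O$ \emph{saturated} in a family if it occurs there exactly $|O|-1$ times. A \emph{pruned cactus} is a family built from such groups of $|O|-1$ copies by repeatedly uniting two families whose underlying graphs have exactly one common vertex. It has no rainbow cycle, and it has one member fewer than it has vertices.

\begin{theorem}[Aharoni, Briggs, Holzman and Jiang~\cite{ABHJ}]\label{thm:old}
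Any $2\lceil n/2\rceil-1$ odd cycles in $K_n$ have a rainbow odd cycle. Moreover, $n-1$ odd cycles in $K_n$ without a rainbow odd cycle form a pruned cactus.
\end{theorem}

The corresponding number for even cycles was determined by Dong and Xu~\cite{DX}. For families of triangles, rainbow odd cycles are the odd Berge cycles of a triple system, and these were studied earlier by Gy\'arf\'as, Jacobson, K\'ezdy and Lehel~\cite{GJKL}. For odd cycles of arbitrary lengths, we know of no structural result on families with fewer than $n-1$ members. Our main result covers all such families.

\begin{theorem}\label{thm:main}
Let $\OO$ be a family of $n-1-\delta$ odd cycles in $K_n$ without a rainbow odd cycle. Then there is a set $W$ of at most $14000\,\delta$ vertices such that the members of $\OO$ avoiding $W$ form pairwise vertex-disjoint pruned cacti.
\end{theorem}

Thus, if $\tau$ vertices are needed to meet all unsaturated members, then more than $n-1-\tau/14000$ odd cycles already force a rainbow odd cycle. Theorem~\ref{thm:old} is the case $\delta=0$, since a pruned cactus of odd cycles has an even number of members; our proof does not use that theorem. For every $\delta$ there are families that need $|W|\ge 2\delta$, so the bound is best possible up to the constant, which we do not determine.

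When each edge carries at most one color, the same method gives an exact improvement of the bound in Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:disjoint}
For all sufficiently large $n$, any $n+3-\lceil 2\sqrt{n+1}\rceil$ pairwise edge-disjoint odd cycles in $K_n$ have a rainbow odd cycle, and this number cannot be lowered.
\end{theorem}

Two ideas are borrowed. Growing a rainbow forest, and contracting sets joined by rainbow paths of known parity, come from~\cite{ABHJ}. Sampling vertices to obtain a rainbow graph with more edges than vertices comes from Aharoni and Guo~\cite{AG}; see also~\cite{G}. We combine them with an operation that absorbs three vertices at the price of two colors, and hence can be performed at most $\delta$ times.

In Section~\ref{sec:stability} we introduce this operation and reduce Theorem~\ref{thm:main} to a proposition, which is proved in Section~\ref{sec:solitary}. Section~\ref{sec:disjoint} treats edge-disjoint families, and Section~\ref{sec:remarks} contains a corollary and the remaining questions.

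\section{Stability}\label{sec:stability}

From now on $\OO=\{O_1,\dots,O_m\}$ is a family of odd cycles in $K_n$ without a rainbow odd cycle, and $\delta:=n-1-m$. The \emph{colors} are the indices $1,\dots,m$, and the \emph{copies} of a cycle $O$ are the colors $i$ with $O_i=O$. An unsaturated cycle $O$ has at most $|O|-2$ copies, since $|O|$ copies would make it rainbow.

A walk is rainbow if its steps are assigned distinct colors containing them. Every odd closed walk contains an odd cycle, so there is no rainbow odd closed walk.

\begin{definition}
A \emph{cluster} is a nonempty vertex set $X$, equipped with a set $J_X$ of colors and a map $\chi_X\colon X\to\mathbb Z_2$, such that any $u,v\in X$ are joined by a rainbow walk with colors in $J_X$ and length of parity $\chi_X(u)+\chi_X(v)$. A one-vertex cluster, always taken with $J_X=\varnothing$, is a \emph{singleton}.

A \emph{clustering} is a partition of $V(K_n)$ into clusters with pairwise disjoint color sets. Colors in these sets are \emph{spent}, and the others are \emph{free}. The \emph{slack} of the clustering is
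\[
(\text{number of clusters})-1-(\text{number of free colors}).
\]
\end{definition}

The partition into singletons has slack $\delta$. We call an edge \emph{proper} if its ends have different values under the maps in question.

\begin{lemma}\label{lem:basic}
The following hold in every clustering.
\begin{enumerate}[label=(\alph*)]
\item An edge of a free color inside a cluster $X$ is proper. If $z\notin X$, $u,v\in X$, and $zu,zv$ are edges of two distinct free colors, then $\chi_X(u)=\chi_X(v)$.
\item \emph{(Merge.)} If an edge of a free color $i$ joins two clusters, they can be replaced by their union, spending $i$. The slack does not change.
\item \emph{(Fork.)} Let $X,Z,Y_i,Y_j$ be distinct clusters and let $i\ne j$ be free colors. Suppose that $O_i$ has edges from $Z$ to $X$ and to $Y_i$, and that $O_j$ has edges from $Z$ to $X$ and to $Y_j$. Then the four clusters can be replaced by their union, spending $i$ and $j$. The slack drops by $1$. We call $Z$ the \emph{center} of the fork.
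\item A union of $q$ clusters contains $O_i$ for at most $q-1$ free colors $i$. In particular, the slack is nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of (a) gives a rainbow odd closed walk. For (b), add a constant to one of the two maps to make the joining edge proper, and concatenate walks.

For (c), add constants so that the $ZX$-edge and the $ZY_i$-edge of $O_i$, and the $ZY_j$-edge of $O_j$, are proper. Then the $ZX$-edge of $O_j$ is proper too. Otherwise the two $ZX$-edges, together with walks supplied by $X$ and $Z$, would form a rainbow odd closed walk. Now any two of the four clusters can be connected through $Z$ using each of $i,j$ at most once. For instance, from $X$ to $Y_i$ we use $j$ and then $i$.

For (d), by (a) an odd cycle of a free color does not lie in a single cluster. So the free colors contained in the union can be spent one after another on merges, and at most $q-1$ merges are possible.
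\end{proof}

In particular $\delta\ge0$. Call a cycle of $\OO$ \emph{solitary} if it shares no edge with any member other than its own copies. The heart of the paper is the following statement.

\begin{proposition}\label{prop:core}
Consider a clustering of slack $t$ in which all clusters, except possibly one cluster $R$, are singletons. There is a set $W$ of at most $4500\,t$ vertices outside $R$ such that every solitary unsaturated cycle whose copies are all free has an edge inside $R\cup W$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:core}]
Start with the partition into singletons. At each stage let $W_1$ be the union of the clusters that are not singletons.

Suppose that $i,j$ are free, that $O_i$ avoids $W_1$, and that $O_i$ shares an edge with $O_j\ne O_i$. Then $O_i$ has consecutive edges $xz,zy_i$ with $xz\in O_j$ and $zy_i\notin O_j$. Let $zy_j$ be the second edge of $O_j$ at $z$. The vertices $x,z,y_i$ are singletons and $y_j$ differs from all three, so we can apply a fork centered at $z$. Repeat this for as long as possible, which is at most $\delta$ times. At the end $|W_1|\le4\delta$, at most $2\delta$ colors are spent, and each spent color meets $W_1$.

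Delete the spent colors. This leaves a family $\OO'$ with at least $n-1-3\delta$ members, in which every cycle avoiding $W_1$ is solitary and retains all its copies. Apply Proposition~\ref{prop:core} to $\OO'$ and the partition into singletons, with $R$ an arbitrary vertex. We obtain a set $W_2$ of at most $13500\,\delta$ vertices that meets every unsaturated cycle avoiding $W_1$. So all members avoiding $W:=W_1\cup W_2$ are saturated.

Add these saturated cycles one at a time, each with all its copies, and suppose that those added so far form vertex-disjoint pruned cacti. The next cycle $O$ cannot meet one of them in two vertices $u,v$. Indeed, that cactus contains a rainbow $u$--$v$ path, while the two $u$--$v$ arcs of $O$ are rainbow and have different parities. Hence $O$ and the cacti that it meets unite into a pruned cactus.
\end{proof}

Here is a family that requires $|W|\ge2\delta$. Consider the four triangles
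\[
ux_1y_1,\quad u'x_1y_1,\quad ux_2y_2,\quad u'x_2y_2
\]
on six vertices. An odd cycle in their union uses some edge $x_hy_h$. It therefore has three edges meeting $\{x_h,y_h\}$, for which only two colors are available, so it is not rainbow.

Take $\delta\ge1$ vertex-disjoint copies of this family. Link each copy to the next by two identical triangles, using a vertex from each of the two copies and one new vertex. The result has $7\delta-1$ vertices, $6\delta-2$ members and no rainbow odd cycle. It contains $2\delta$ vertex-disjoint unsaturated triangles, all of which $W$ must meet.

\section{Solitary cycles}\label{sec:solitary}

To prove Proposition~\ref{prop:core}, we first show that many independent rainbow cycles yield many forks. We then find such cycles by sampling. The local step is as follows.

\begin{lemma}\label{lem:collision}
In a clustering, let $A$ and $\{z\}$ be distinct clusters. Let $e_i\ne e_j$ be edges from $z$ to $A$ of distinct free colors $i,j$, where $O_i$ and $O_j$ are equal or edge-disjoint. Then one of the following holds.
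\begin{enumerate}[label=(\roman*)]
\item A fork with colors $i,j$ applies to $A$, $\{z\}$ and two other clusters.
\item One of $O_i,O_j$ has an edge from $A\cup\{z\}$ to a non-singleton cluster other than $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that neither holds. By Lemma~\ref{lem:basic}(a), the edges of $O_i$ inside $A$ are proper. Moreover, if $v\notin A$ has an edge of color $j$ to $A$, then $\chi_A$ extends to $v$ so that all edges of $O_i$ from $v$ to $A$ are proper. Taking $v=z$ shows that the odd cycle $O_i$ is not contained in $A\cup\{z\}$.

Let $N_i$ be the set of vertices outside $A\cup\{z\}$ that $O_i$ joins to $A$. The path $O_i-z$ meets both $A$ and its complement, so $N_i\neq\varnothing$. Likewise $N_j\ne\varnothing$. All vertices of $N_i\cup N_j$ are singletons, and there is no fork as in (i) centered at $A$. Hence $N_i=N_j=\{y\}$ for some vertex $y$.

Suppose that both neighbors of $z$ on $O_i$ lie in $A$. Then every maximal subpath of $O_i-z$ outside $A$ begins and ends at $y$. So $O_i$ lies in $A\cup\{y,z\}$ and does not contain the edge $yz$. Extending $\chi_A$ to $y$ and $z$ as above makes all edges of $O_i$ proper, which is impossible.

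Thus $z$ has a neighbor $x_i\notin A$ on $O_i$, and likewise a neighbor $x_j\notin A$ on $O_j$. In particular $e_j\notin O_i$, so the two cycles are edge-disjoint and $x_i\ne x_j$. Both vertices are singletons, so a fork centered at $z$ applies, a contradiction.
\end{proof}

For the rest of the section, fix a clustering as in Proposition~\ref{prop:core}. Let $G$ be the multigraph obtained from $K_n$ by contracting $R$ to a vertex $\rho$ and deleting loops. We identify its edges with the edges of $K_n$ not inside $R$. If there are $f$ free colors, then $G$ has $f+1+t$ vertices.

For $H\subseteq E(G)$, let $c(H)$ be the number of components of $(V(G),H)$. The \emph{nullity} of $H$ is $\nu(H):=|H|-|V(G)|+c(H)$.

\begin{definition}
A \emph{frame} is a pair $(H,S)$ with $S\subseteq H\subseteq E(G)$, where the edges of $H$ are assigned distinct free colors containing them, such that
\begin{itemize}[nosep]
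\item $H\setminus S$ is a forest in $G$;
\item every edge of $S$ lies on a solitary cycle;
\item $S$ can be oriented so that no edge points to $\rho$ and at most two point to any other vertex.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:frame}
Every frame $(H,S)$ satisfies $\nu(H)\le24t$.
\end{lemma}

\begin{proof}
Call a component of $H$ \emph{cyclic} if it contains a cycle of $G$. We proceed in three steps.

\paragraph{Step 1:} At most $3t$ cyclic components avoid $\rho$.

Choose one cycle in each of them. These are vertex-disjoint rainbow cycles of $K_n$ with disjoint sets of colors. We perform forks, starting from the given clustering. Let $Q$ be a chosen cycle whose vertices are still singletons and whose colors are still free.

The cycle $Q$ is even and contains an edge of a solitary odd cycle $O$. So it has a vertex $z$ at which an edge of $O$, of color $i$, meets an edge outside $O$, of color $j$. Then $O_i=O$ and $O_j$ is edge-disjoint from $O_i$, so $z$ has four distinct neighbors on these two cycles. Let $P$ be a shortest subpath of $Q-z$ from a neighbor $a_i$ of $z$ on $O_i$ to a neighbor $a_j$ of $z$ on $O_j$. The other two neighbors, $b_i$ and $b_j$, are not on $P$.

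If $b_i,b_j$ lie in one cluster $X$, apply a fork centered at $z$ to $X,\{z\},\{a_i\},\{a_j\}$. Otherwise, merge the vertices of $P$ into one cluster $X$, and apply a fork centered at $z$ to $X$, $\{z\}$ and the clusters of $b_i,b_j$. In both cases only colors of $Q$ are spent, and at most two vertices outside $Q$ cease to be singletons. So each fork disposes of at most three chosen cycles. There are at most $t$ forks, and the bound follows.

\paragraph{Step 2:} Ordering the vertices.

Order each component of $H$ separately, beginning at $\rho$ if the component contains it and at an arbitrary vertex otherwise. Given the initial segment $A$ listed so far, choose the next vertex by the first applicable rule:
\begin{enumerate}[nosep,label=(\arabic*)]
\item a vertex with at least two edges of $H$ to $A$, at least one of them in $S$;
\item a vertex with an edge of $H\setminus S$ to $A$;
\item a vertex with an edge of $S$ to $A$.
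\end{enumerate}
Let $Y$ be the set of vertices chosen by rule (1). They all lie in cyclic components. We show that $\nu(H)\le4|Y|$.

Suppose that the later end $z$ of an edge of $S$ is not in $Y$. Then this is the only edge from $z$ to earlier vertices, and $z$ was chosen by rule (3). So $z$ is the first vertex of its component of $H\setminus S$, but not of its component of $H$. The number of such edges is therefore at most $c(H\setminus S)-c(H)=|S|-\nu(H)$. Hence at least $\nu(H)$ edges of $S$ have their later end in $Y$.

By the orientation, at most $2|Y|$ edges of $S$ lie inside $Y\cup\{\rho\}$. Furthermore, each $z\in Y$ has at most two edges of $S$ to earlier vertices outside $Y\cup\{\rho\}$. Indeed, let $w$ be the last such neighbor. As $w$ was not chosen by rule (1), the vertex $z$ has at most one edge of $S$ to vertices before $w$, and it has just one edge to $w$. Thus $\nu(H)\le4|Y|$.

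\paragraph{Step 3:} We have $|Y|\le6t$.

Start again from the given clustering. Scan the cyclic components one by one, each in the order of Step~2, reading $\rho$ as $R$. We maintain two properties. First, the scanned vertices of the current component lie in one cluster $A$. Second, every newly spent color is the color of an edge of $H$ with both ends scanned.

Let $z$ be the next vertex of the current component. If $z\notin Y$, or if $z$ is no longer a singleton, merge its cluster with $A$ along an edge of $H$ from $z$ to an earlier vertex, unless $z\in A$ already. Otherwise, apply Lemma~\ref{lem:collision} to two edges provided by rule (1); this is allowed because one of them lies on a solitary cycle. In case (i), perform the fork. In case (ii), use the two colors to merge $A$, $\{z\}$ and the other non-singleton cluster, and call this a \emph{failure}.

There are at most $t$ forks. An unscanned vertex ceases to be a singleton only in a fork, and each fork affects at most two such vertices. So at most $2t$ vertices of $Y$ are not singletons when their turn comes.

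Whenever Lemma~\ref{lem:collision} is applied, $A$ is not a singleton, since two distinct edges join it to $z$. Hence each failure reduces the number of non-singleton clusters by one. This number increases only when $A$ is a singleton. That happens at most once for each cyclic component, and for the component of $\rho$ only if $|R|=1$. By Step~1, at most $3t+1$ non-singleton clusters are ever created, counting $R$, and so there are at most $3t$ failures. Altogether $|Y|\le t+2t+3t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Given $W\subseteq V(G)\setminus\{\rho\}$, call a cycle \emph{pending} if it is solitary and unsaturated, all its copies are free, and it has no edge inside $R\cup W$. Given also a frame $(H,S)$, call a component of $H$ \emph{active} if it meets $W\cup\{\rho\}$, and let $a$ be the number of active components. We consider triples $(H,S,W)$ such that
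\begin{enumerate}[nosep,label=(T\arabic*)]
\item all edges of $S$ lie inside $W\cup\{\rho\}$;
\item $H$ uses an even number of the copies of each pending cycle, and not all of them;
\item $2\nu(H)-a+1\ge|W|/52$.
\end{enumerate}
The empty triple qualifies. Choose a triple with $|W|$ maximum and, subject to this, with $|H|$ maximum. By (T3) and Lemma~\ref{lem:frame}, $|W|\le2496t$.

Call a color \emph{spare} if it is a copy of a pending cycle and is not used by $H$. Let $k$ be the number of spare colors. It suffices to prove that $k\le975t$. Indeed, every pending cycle has a spare copy, so adding to $W$ the ends outside $R$ of one edge of each pending cycle then gives a set of size at most $4446t$, as required.

Form a multigraph $G^*$ from $G$ as follows. Delete the edges of $H$, shrink each inactive component of $H$ to a vertex, and shrink the union of the active components to a single vertex $\rho^*$. Loops are retained. For $F\subseteq E(G^*)$, let $p(F)$ be the number of vertices other than $\rho^*$ covered by $F$.

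\begin{claim*}
There is no nonempty $F\subseteq E(G^*)$ with all of the following properties: $F$ is rainbow in spare colors; $F$ is connected in $G^*$, with nullity $\nu^*\ge|F|/26$ there; and $F$ can be oriented in $G$ so that no edge points into $W\cup\{\rho\}$ and at most two point to any other vertex.
\end{claim*}

Suppose that $F$ is such a set. Add $F$ to both $H$ and $S$, and add its ends other than $\rho$ to $W$. Then $W$ grows, by at most $2|F|$ vertices. We still have a frame, because the old edges of $S$ point into the old $W$. Conditions (T1) and (T2) persist, since a cycle that supplies an edge of $F$ is no longer pending.

For (T3), put $p:=p(F)$. Let $F$ touch $q$ active components, and let the $p+q$ components touched by $F$ form $c$ components of $H\cup F$. Then $\nu$ increases by $|F|-p-q+c\ge0$, and $a$ changes by $c-q$. So the left side of (T3) increases by
\[
(|F|-p)+(|F|-p-q+c).
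\]
If $q\ge1$, this is at least $|F|-p=\nu^*$. If $q=0$, then $c=1$ and it equals $2\nu^*-1\ge\nu^*$. As $\nu^*\ge 2|F|/52$, condition (T3) persists. This contradicts the maximality of $|W|$ and proves the claim.

\medskip
Let $O$ be a pending cycle with $\kappa$ spare copies. Every edge of $O$ has an end outside $W\cup\{\rho\}$. By the claim with $|F|\le2$, the set $O\setminus H$ has no loop in $G^*$, and if $\kappa\ge2$ it has no parallel edges in $G^*$.

Since $O$ is solitary, $|O\cap H|$ equals the number of copies of $O$ used by $H$. As $O$ is unsaturated, (T2) shows that $O\setminus H$ is a closed trail in $G^*$ of odd length at least $\kappa+2$. If $\kappa\ge3$, any two edges of this trail could be added to $H$ without creating a cycle. This would preserve the frame and (T1)--(T3), contrary to the maximality of $|H|$. So $\kappa\in\{1,2\}$.

We next assign to the spare colors pairwise disjoint subsets of their cycles, each being a triangle or a pair of vertex-disjoint edges in $G^*$. If $\kappa=1$, the trail contains an odd cycle of length at least $3$, and hence such a set. If $\kappa=2$, the trail lies in a simple graph. If its length is $5$, it is a $5$-cycle and contains two disjoint matchings of size $2$. Otherwise it contains two disjoint groups of three consecutive edges, and in each group the first and third edges are vertex-disjoint unless the group is a triangle. Sets taken from different pending cycles are disjoint because these cycles are solitary.

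Every free color unused by $H$ is spare. To see this, turn the components of $H$ into clusters by merging along spanning trees. By Lemma~\ref{lem:basic}(d), an unused free color has an edge between two components. If the color were not spare, we could add this edge to $H$. Consequently $|H|=f-k$, and
\[
c(H)=k+1+t+\nu(H)\le k+1+25t.
\]
So $G^*$ has at most $k+25t$ vertices other than $\rho^*$.

Keep $\rho^*$, and keep every other vertex of $G^*$ independently with probability $3/4$. A triangle retains an edge with probability at least $27/32$, and a pair of vertex-disjoint edges does so with probability at least $207/256>0.8$. Let $F$ consist of one surviving edge from each assigned set that has one. Then $F$ is rainbow in spare colors, and
\[
\mathbb E\bigl[\,|F|-1.04\,p(F)\,\bigr]\ \ge\ 0.8k-0.78(k+25t)\ =\ 0.02\,(k-975t).
\]

Suppose that $k>975t$. Then some outcome satisfies $|F|>1.04\,p(F)$. Pass to a minimal subset $F$ satisfying this inequality. It is nonempty and connected, and its nullity is at least $|F|-p(F)>|F|/26$. By minimality, $|F'|\le1.04\,p(F')$ for all proper subsets $F'$, and $|F|\le1.04\,p(F)+1$. Since $p(F)\ge1$ and $|F|$ is an integer, it follows that $|F'|\le2p(F')$ for every $F'\subseteq F$.

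By Hall's theorem, $F$ can be oriented in $G^*$ so that no edge points to $\rho^*$ and at most two point to any other vertex. In $G$, the heads lie in inactive components, and hence outside $W\cup\{\rho\}$. This contradicts the claim.
\end{proof}

\section{Edge-disjoint families}\label{sec:disjoint}

Take a bipartite graph with $d$ vertices and $m\le d^2/4$ edges, and extend every edge to a triangle using a new vertex of its own. No rainbow cycle passes through a new vertex. So we obtain $m$ edge-disjoint triangles on $n=m+d$ vertices without a rainbow odd cycle. For $0\le m\le n$ we have
\begin{equation}\label{eq:equiv}
m\le\frac{(n-m)^2}{4}\iff(\sqrt m+1)^2\le n+1\iff m\le n+2-\lceil2\sqrt{n+1}\rceil .
\end{equation}
Hence the number in Theorem~\ref{thm:disjoint} cannot be lowered.

For the other direction, assume from now on that the members of $\OO$ are pairwise edge-disjoint. Then all of them are solitary and unsaturated. We isolate the structure seen in the example.

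\begin{definition}
A color $i$ is a \emph{page} on a vertex set $X$ if $O_i$ has exactly one vertex $z_i$ outside $X$. This vertex is its \emph{tip}, and the path $O_i-z_i$ is its \emph{spine}.

A \emph{book} is a nonempty vertex set $U$ with a set $J$ of pages on $U$ having distinct tips, such that $U$ has three spanning trees whose $3(|U|-1)$ edges have distinct colors from $J$. We write $U^+$ for $U$ together with the tips.
\end{definition}

A single vertex, with $J=\varnothing$, is a book.

\begin{lemma}\label{lem:book}
Let $(U,J)$ be a book. The edges of $\bigcup\OO$ inside $U$ form a bipartite graph, and $U^+$ is a cluster with color set $J$. Moreover, a tip is joined to every other vertex of $U^+$ by rainbow walks of both parities with colors in $J$.
\end{lemma}

\begin{proof}
Let $\chi$ be a proper $2$-coloring of the first tree. An edge inside $U$ whose color is absent from this tree is proper, or it would close a rainbow odd cycle. So $\chi$ also properly colors the second tree, and the same argument applies to the remaining colors.

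Each spine has odd length, so each tip has neighbors of both $\chi$-values on its page. Any two colors are both avoided by one of the three trees. This gives the walks of both parities, and it shows that any extension of $\chi$ to $U^+$ makes $U^+$ a cluster.
\end{proof}

To find books, we use a well-known consequence of Rado's theorem~\cite{R} in its defect form~\cite{P}. The latter says that, for subsets $A_1,\dots,A_q$ of a matroid, the maximum size of a rainbow independent set is
\[
\min_{I\subseteq[q]}\Bigl(\operatorname{rank}\Bigl(\bigcup_{i\in I}A_i\Bigr)+q-|I|\Bigr).
\]

\begin{corollary}\label{cor:rado}
Let $E_1,\dots,E_q$ be edge sets in a multigraph on $s$ vertices. Either there are three spanning trees whose $3(s-1)$ edges come from distinct $E_i$, or there is a partition of the vertices into $c\ge2$ parts such that fewer than $3(c-1)$ of the $E_i$ have an edge between different parts.
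\end{corollary}

\begin{proof}
Use the direct sum of three copies of the cycle matroid, with $A_i$ consisting of the three copies of $E_i$. If the trees do not exist, then some $I$ satisfies $3(s-c)+q-|I|<3(s-1)$, where $c$ is the number of components of the spanning subgraph $\bigcup_{i\in I}E_i$. These components form the partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Put $d:=n-m\ge1$. By \eqref{eq:equiv}, we must show that $m\le d^2/4$ when $n$ is large. Choose a book $(U,J)$ with $u:=|U|$ maximum. Consider the clustering that consists of $R:=U^+$ and singletons. Its slack is $t=d-u$. Below, $O(t)$ denotes a quantity bounded by an absolute constant times $t$; in particular it vanishes when $t=0$.

\begin{claim*}
There is a set $W$ of $O(t)$ vertices outside $R$ such that, after discarding $O(t)$ free colors, the remaining free colors are pages on $U\cup W$ with distinct tips outside $R\cup W$.
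\end{claim*}

By Proposition~\ref{prop:core}, there is a set $W_0$ of $O(t)$ vertices outside $R$ such that every free color has an edge inside $R\cup W_0$. Start with $W:=W_0$. Whenever a vertex outside $R\cup W$ has edges to $R\cup W$ in two undiscarded free colors, add it to $W$, record these two edges, and discard the two colors.

After $s$ steps, the set $H$ of recorded edges gives a frame $(H,H)$, with each edge pointing to the vertex it brought in. Its nullity is at least $2s-(|W_0|+s)$. Lemma~\ref{lem:frame} gives $s\le|W_0|+24t$. So the process stops with $|W|=O(t)$, having discarded $O(t)$ colors. Discard also the free colors contained in $R\cup W$. By Lemma~\ref{lem:basic}(d), there are at most $|W|$ of these.

An \emph{exit} of a color is a vertex outside $R\cup W$ that this color joins to $R\cup W$. Every remaining free color has an exit, and no two of them have a common exit. If there are $f$ free colors in all, then $f-O(t)$ of them remain, while only $f+t$ vertices lie outside $R$. Hence only $O(t)$ remaining colors have two or more exits, and we discard them. A cycle with a single exit has just one vertex outside $R\cup W$. So the remaining free colors are pages on $R\cup W$ with distinct tips.

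Finally, suppose that the spine of such a page contains a tip $z$ of the book $(U,J)$, and let $w$ be a neighbor of $z$ on this spine. The walks of both parities in Lemma~\ref{lem:book} show that $w\notin R$, so $w\in W$. They also show that no other free color joins $w$ to $R$, since by edge-disjointness such an edge would end in $R\setminus\{z\}$. Thus there are at most $|W|$ such pages. Discarding them proves the claim.

\medskip
Contract $U$ to one vertex, and apply Corollary~\ref{cor:rado} to the spines of the remaining free colors, on these $|W|+1$ vertices. If it yields a partition, discard the colors whose spines have an edge between different parts. Every other spine is connected, and so lies in a single part. Repeat the procedure within each part. In total at most $3|W|$ further colors are discarded.

We end with a partition $U_0,U_1,\dots,U_r$ of $U\cup W$, with $U\subseteq U_0$, such that every remaining spine lies in one part. For $h\ge1$, the set $U_h$ with the pages whose spines it contains is a book. The set $U_0$ with its pages and with $J$ is also a book, since the three trees of $U$ can be joined to the three trees found after contracting $U$. By maximality, $U_0=U$ and $u_h:=|U_h|\le u$ for all $h$.

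The clusters $R,U_1^+,\dots,U_r^+$ are pairwise disjoint and have disjoint color sets. Together with singletons, they form a clustering of slack $t-\sum_{h\ge1}(u_h-1)$. Hence $\sum_{h\ge1}(u_h-1)\le t$.

Every undiscarded color, including those in $J$, has an edge inside one of $U,U_1,\dots,U_r$. These edges are distinct, and by Lemma~\ref{lem:book} they form bipartite graphs. Note that $\lfloor x^2/4\rfloor\le(x-1)(x+2)/4$ for all positive integers $x$. So, for an absolute constant $C>0$,
\[
m\ \le\ \frac{u^2}{4}+\sum_{h\ge1}\Bigl\lfloor\frac{u_h^2}{4}\Bigr\rfloor+Ct
\ \le\ \frac{u^2}{4}+\frac{t(u+2)}{4}+Ct
\ =\ \frac{d^2}{4}-\frac{t\,(d-2-4C)}{4}.
\]
If $d\ge4C+2$, then $m\le d^2/4$, as desired. Otherwise, since $t\le d$, the same inequality bounds $m$, and hence $n=m+d$, by an absolute constant.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Families of bounded degree}

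Suppose that the members of $\OO$ are distinct and that each vertex lies on at most $\Delta$ of them. No member is saturated, so Theorem~\ref{thm:main} gives $m\le14000\,\Delta\delta$. This improves the bound of Theorem~\ref{thm:old} by a constant factor.

\begin{corollary}
A family of more than $\bigl(1-\frac1{14000\Delta+1}\bigr)(n-1)$ distinct odd cycles in $K_n$, with each vertex on at most $\Delta$ of them, has a rainbow odd cycle.\qed
\end{corollary}

The order $1/\Delta$ is correct. Applied to disjoint copies of $K_{\Delta,\Delta}$, the construction of Section~\ref{sec:disjoint} gives $\bigl(1-\frac2{\Delta+2}\bigr)n$ triangles without a rainbow odd cycle.

\subsection{The constant, and small $n$}

We know of no family that needs more than $2\delta$ vertices in Theorem~\ref{thm:main}, and we ask whether $2\delta$ always suffice. Our argument does not reach this bound. Nor does it give an explicit list of the families with $\delta=1$, which are the extremal families for even $n$.

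Some restriction on $n$ is necessary in Theorem~\ref{thm:disjoint}. For $n=9$ the formula gives $5$. However, consider the five edge-disjoint triangles $a_1a_2a_3$, $b_1b_2b_3$ and $a_hb_hc_h$ for $h=1,2,3$. Their only rainbow cycles are the squares $a_ga_hb_hb_g$. We do not know the full set of exceptional values of $n$.

\begin{thebibliography}{10}

\bibitem{AB} R.~Aharoni and E.~Berger. Rainbow matchings in $r$-partite $r$-graphs. \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{ABHJ} R.~Aharoni, J.~Briggs, R.~Holzman and Z.~Jiang. Rainbow odd cycles. \emph{SIAM J. Discrete Math.} 35 (2021). arXiv:2007.09719.

\bibitem{AG} R.~Aharoni and H.~Guo. Rainbow cycles for families of matchings. arXiv:2110.14332.

\bibitem{B} I.~B\'ar\'any. A generalization of Carath\'eodory's theorem. \emph{Discrete Math.} 40 (1982), 141--152.

\bibitem{DX} Z.~Dong and Z.~Xu. Rainbow even cycles. arXiv:2211.09530.

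\bibitem{D} A.~A.~Drisko. Transversals in row-Latin rectangles. \emph{J. Combin. Theory Ser. A} 84 (1998), 181--195.

\bibitem{G} H.~Guo. Short rainbow cycles for families of matchings and triangles. arXiv:2210.12243.

\bibitem{GJKL} A.~Gy\'arf\'as, M.~S.~Jacobson, A.~E.~K\'ezdy and J.~Lehel. Odd cycles and $\Theta$-cycles in hypergraphs. \emph{Discrete Math.} 306 (2006), 2481--2491.

\bibitem{P} H.~Perfect. Independence spaces and combinatorial problems. \emph{Proc. London Math. Soc.} (3) 19 (1969), 17--30.

\bibitem{R} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13 (1942), 83--89.

\end{thebibliography}

\end{document}
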